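\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kP}{\kappa^{\rm P}_n}
\newcommand{\kR}{\kappa^{\rm R}_n}

\title{The online purchase price of cliques and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent
The edges of the complete graph on $n$ vertices have independent uniform costs, which are inspected one at a time, and each edge must be bought or rejected on the spot. Frieze and Pegden showed that a clique $K_r$ can be bought at expected cost at most $n^{-d_r+o(1)}$, where $d_r=1/(11\cdot2^{r-5}-1)$, and proved a matching lower bound for the triangle. We prove the matching lower bound for every $r$, up to a power of $\log n$, even if the purchaser chooses the order of inspection. The proof replaces the history of the process by a finite sequence of polymatroids on the vertices of the target graph. The same method gives the exponent for cycles of every length, which was known for the lengths $3$ and $4$.
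\end{abstract}

\section{Introduction}

Let the $N=\binom n2$ edges of the complete graph on $[n]:=\{1,\dots,n\}$ carry independent costs, uniformly distributed on $[0,1]$. The costs are inspected sequentially, and each inspected edge is either bought or lost for good. Given a fixed graph $H$, the purchaser must end with a set of edges containing a copy of $H$, and the objective is
\begin{equation}\label{objective}
\E\,[\text{total cost of the edges bought}]\to\min .
\end{equation}
All edges bought are paid for, whether or not they belong to the final copy. When $H$ is a single edge this is the stopping problem of Cayley and Moser \cite{Moser}, with value asymptotic to $2/N$. For larger $H$ it pays to build many partial copies, so as to have a wide choice for the remaining edges.

The problem was introduced by Frieze and Pegden \cite{FP}. In the {\it randomly ordered} model the edges are presented in uniformly random order, while in the {\it purchaser-ordered} model the purchaser decides adaptively which edge to inspect next. We denote the respective values of (\ref{objective}), called {\it purchase prices}, by $\kR(H)$ and $\kP(H)$. Clearly $\kP(H)\le\kR(H)$.

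For the triangle both prices are $n^{-4/7}$ up to logarithmic factors \cite{FP}. For larger cliques Frieze and Pegden obtained only the upper bound
\begin{equation}\label{dr}
\kR(K_r)\le n^{-d_r+o(1)},\qquad d_r:=\frac1{11\cdot2^{r-5}-1},
\end{equation}
and they left other subgraphs open. Anastos \cite{Anastos} found the exponent $5/9$ for the cycle $C_4$. Both lower bounds rest on a direct analysis of the cost of many short paths. To our knowledge no further clique or cycle has been settled. For large $r$ the gap is wide: $d_r$ is exponentially small in $r$, whereas the cheapest copy of $K_r$, which gives the obvious lower bound, has cost of the order $n^{-2/(r-1)}$ \cite{FPS}.

The present paper determines the exponent for all cliques and all cycles. In Theorems~\ref{thm:clique} and \ref{thm:cycle} we show that
\begin{equation}\label{main}
n^{-d}(\log n)^{-O(1)}\ \le\ \kP(H)\ \le\ \kR(H)\ =\ O(n^{-d}),
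\end{equation}
where
\begin{align}
&H=K_r,\ r\ge3:&& d=d_r,\label{expK}\\
&H=C_r,\ r\ge4:&& d=\frac{2-\varepsilon_r}{3-\varepsilon_r},\qquad \varepsilon_r:=2^{-\lfloor (r-1)/2\rfloor}+2^{-\lceil (r-1)/2\rceil}.\label{expC}
\end{align}
Thus the exponent in (\ref{dr}) is the true one, and control over the order of inspection is worth at most a power of the logarithm. The lower bound on the cost holds with probability tending to one.

Two related models restrict the number of edges instead of charging random prices. For the budget-constrained random graph process, the optimal budget for trees and cycles was found in \cite{FKM}, and that for $K_4$ and wheels in \cite{AEPS}. For the subgraph query problem \cite{CFGH}, the exponents of all cliques were obtained in the recent preprint \cite{RR}, where candidate vertex sets are registered at stopping times and counted through the sizes of their projections. We also keep lists of candidates, but need none of these results. The additional feature of (\ref{objective}) is that the purchaser may set a different price threshold for every edge.

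To each part of the final copy we assign a description length, which decreases as the process goes on. These lengths obey the Shannon inequalities up to small errors. The argument for this adapts the Kolmogorov--Levin proof of the symmetry of information \cite{ZL} to a sequential setting; see \cite{RSV,ANSTV} for static combinatorial versions. The lower bound is thereby reduced to a deterministic problem which does not involve $n$, and which we solve by removing the edges of $H$ in the reverse order of purchase.

The paper is organised as follows. Section~\ref{sec:frame} gives the reduction, Theorem~\ref{thm:reduction}, for an arbitrary graph $H$. Sections~\ref{sec:one} and \ref{sec:two} treat the deterministic problem for nearly complete graphs. Sections~\ref{sec:clique} and \ref{sec:cycle} give the solutions for cliques and cycles. Section~\ref{sec:simple} describes simple strategies attaining the upper bounds, and Section~\ref{sec:comp} compares the exponents with the earlier ones. Logarithms are to the base $2$, the implied constants depend only on $H$, and $n$ is large.

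\section{The polymatroid framework}\label{sec:frame}

\subsection{Strategies and profiles}
Let $H$ have the vertex set $V$, with $r$ vertices and $m$ edges. Let $f_t$ be the edge inspected at step $t$, let $X_t$ be its cost, and let $\mathcal F_t$ be the information after step $t$; any randomisation is included in $\mathcal F_0$. We use only that the $f_t$ are distinct, that $f_t$ is $\mathcal F_{t-1}$-measurable, and that $X_t$ is uniform and independent of $\mathcal F_{t-1}$.

For a function $h$ on the subsets of $V$ put $h(B|A):=h(A\cup B)-h(A)$. We call $h$ a {\it polymatroid} if
$$h(\varnothing)=0,\qquad 0\le h(B|A')\le h(B|A)\quad\text{for }A\subset A'.$$
Edges are regarded as two-element sets, and braces are often omitted, as in $h(uv|w)$ or $U-v$.

A {\it profile} of $H$ with parameters $L$ and $\gamma\ge0$ consists of an ordering $e_1,\dots,e_m$ of the edges, polymatroids $h_0,\dots,h_m$, and numbers $p_1,\dots,p_m$, such that for $1\le k\le m$
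\begin{itemize}
\item[(P1)] $h_0(v)\le L$ for all $v\in V$;
\item[(P2)] $h_{k-1}(B|A)\ge h_k(B|A)$ for all $A,B\subset V$;
\item[(P3)] $p_k\ge h_k(e_k)+\gamma$;
\item[(P4)] $h_{k-1}(e_k|A)\ge h_k(e_k|A)+p_k$ whenever $A=\varnothing$ or $h_k(e_k|A)>0$;
\item[(P5)] if $e_k=uv$, then $h_k(u|v)=0$ or $h_k(v|u)=0$.
\end{itemize}
Informally, $n=2^L$, the budget is $2^{-\gamma}$, the $k$-th edge of the final copy costs $2^{-p_k}$, and after its purchase there are $2^{h_k(A)}$ candidates for the image of $A$. Condition (P3) says that all candidates for $e_k$ have been paid for, and (P4) that only a fraction $2^{-p_k}$ of the earlier candidates are cheap enough. Condition (P5) reflects the sparsity of cheap graphs.

\subsection{The reduction}

\begin{theorem}\label{thm:reduction}
Suppose that every profile of $H$ with $\gamma=1$ has $L\ge1/d$, where $d>0$. Then there is a constant $\nu$ such that, uniformly over the strategies in the purchaser-ordered model, the probability of buying a copy of $H$ at total cost at most $n^{-d}(\log n)^{-\nu}$ tends to zero. In particular, the lower bound in {\rm(\ref{main})} holds.
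\end{theorem}

\begin{proof}
Fix a strategy and an integer $\gamma\ge0$. Put
$$\lambda=\lceil3\log\log n\rceil,\qquad \ell^*=\lceil r\log n\rceil+\lambda,\qquad \pi_t=\lfloor\log(1/X_t)\rfloor .$$
When an edge is bought, we direct it out of an endpoint with the smaller current out-degree.

{\it Step 1} (the lists). A {\it $B$-label} is a map $y:B\to[n]$. For all $A\subset B\subset V$, every $A$-label $x$ and every integer $0\le\ell\le\ell^*$ we keep a list $\Lambda(B,x,\ell)$ of $B$-labels extending $x$, which is initially empty. We say that a $B$-label $y$ {\it has level $\ell$ over $A$} if it belongs to $\Lambda(B,y|_A,\ell)$. To {\it offer} $y$ over $A$ at level $\ell$ means to append it to this list, unless $\ell>\ell^*$, or $y$ is already there, or the list is {\it full}, that is, has $2^\ell$ entries. The rules for offers are as follows.
\begin{itemize}
\item[(a)] At step $0$ every $B$-label is offered over every $A\subset B$ at level $\lceil|B\setminus A|\log n\rceil+\lambda$.
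\item[(b)] If $y$ has level $\ell'$ over $A$ and $y|_A$ has level $\ell$ over $\varnothing$, then $y$ is offered over $\varnothing$ at level $\ell+\ell'+\lambda$.
\item[(c)] If $A\subset A'\cap B$, $y$ is a $(B\cup A')$-label, and $y|_B$ has level $\ell$ over $A$, then $y$ is offered over $A'$ at level $\ell+\lambda$.
\item[(d)] Let $A\subset B$, and let $y$ be the $i$-th of those entries of $\Lambda(B,\varnothing,\ell)$ which agree with $y$ on $A$, where $2^j\le i<2^{j+1}$. Then $y$ is offered over $A$ at level $j+\lambda$, and $y|_A$ is offered over $\varnothing$ at level $\ell-j+\lambda$.
\end{itemize}
At step $t\ge1$ three further rules apply, for every edge $e$ of $H$ and every label $y$ with $y(e)=f_t$.
\begin{itemize}
\item[(e)] If $y$ is an $(A\cup e)$-label which had level $\ell$ over $A$ at the end of step $t-1$, then $y$ is offered over $A$ at level $(\ell-\pi_t)_++\lambda$.
\item[(f)] If $y$ is an $e$-label, $f_t$ is bought and $\pi_t\ge\gamma$, then $y$ is offered over $\varnothing$ at level $\pi_t-\gamma+\lambda$.
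\item[(g)] If $y$ is an $e$-label, and $f_t$ is bought and directed out of $y(u)$, then $y$ is offered over $\{u\}$ at level $\lambda$.
\end{itemize}
Each step $t\ge0$ ends by applying (b)--(d), in a fixed order, until the lists no longer change. The resulting lists are $\mathcal F_t$-measurable and grow with $t$.

{\it Step 2} (three likely events). Fix an edge $e$ of $H$ and a list $\Lambda(B,x,\ell)$ with $e\subset B$. Call step $t$ {\it predicted} if $f_t=y(e)$ for some $y$ which is in this list at the end of step $t-1$. This event belongs to $\mathcal F_{t-1}$, and at most $2^\ell$ steps are predicted.

For an integer $0\le p\le\ell$ let $I_t$ count the predicted steps up to $t$, and let $J_t$ count those among them with cost at most $2^{-p}$. Then $2^{J_t}(1+2^{-p})^{-I_t}$ is a martingale, so $\E2^{J_N}\le\exp(2^{\ell-p})$. By Markov's inequality,
\begin{equation}\label{eq:E1}
J_N\le2^{\ell-p+1}+(r+1)\log n
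\end{equation}
fails with probability at most $n^{-r-1}$. There are $O(n^r\log^2n)$ choices of the edge, the list and $p$. Hence the event $E_1$ that (\ref{eq:E1}) holds for all of them has probability $1-o(1)$.

Let $E_2$ be the event that, for all $e$ and $\ell$, no step predicted by $\Lambda(e,\varnothing,\ell)$ has cost at most $2^{-\ell-\lambda}$. It fails with probability at most $m(\ell^*+1)2^{-\lambda}=o(1)$.

Let $D=\lceil\log n\rceil$, and let $E_3$ be the event that for no $s\ge1$ do some $s$ vertices span $Ds$ edges of total cost at most $1$ (a similar event is used in \cite{Anastos}). The sum of $k$ independent uniform variables is at most $1$ with probability $1/k!$, so $E_3$ fails with probability at most
$$\sum_{s\ge1}n^s\,\frac{(s^2/2)^{Ds}}{((Ds)!)^2}\le\sum_{s\ge1}\Big(n\Big(\frac{{\rm e}^2}{2D^2}\Big)^D\Big)^s=o(1).$$

From now on we assume that $E_1,E_2,E_3$ occur, and that a copy of $H$ is bought at total cost at most $2^{-\gamma}$.

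{\it Step 3} (no list becomes full). Let $V_j$ be the set of vertices with final out-degree at least $j$. A vertex of $V_{j+2D}$ received $2D$ outgoing edges while its out-degree was at least $j$, and their heads belong to $V_j$. By $E_3$ we have $2D|V_{j+2D}|\le D|V_j|$. Hence all out-degrees are $O(\log^2n)$.

All offers are at levels $i+\lambda$ with $i\ge0$. We count the distinct labels offered to one list of level $i+\lambda$.
\begin{itemize}
\item Rule (a) contributes at most $2^i$.
\item Rule (b) contributes at most $2^{\ell+\ell'}=2^i$ for each choice of $(A,\ell)$, and rule (c) at most $2^i$ for each choice of $(A,B)$.
\item The first offer in (d) contributes at most $2^j=2^i$ for each $\ell$. The second contributes at most $2^{\ell-j}=2^i$ for each $(B,\ell)$, since each label offered has at least $2^j$ extensions in a list with at most $2^\ell$ entries.
\item For each $(e,\ell)$, rule (e) contributes at most two labels per predicted step with cost at most $2^{-(\ell-i)}$. By (\ref{eq:E1}) this is $O(2^i+\log n)$.
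\item Rule (f) contributes $O(2^i)$, since at most $2^{i+1}$ edges bought cost more than $2^{-\gamma-i-1}$.
\item Rule (g) contributes $O(\log^2n)$, by the bound on the out-degrees.
\end{itemize}
The total is $O(2^i\log^2n)$, which is less than $2^{i+\lambda}$. Thus every label offered at a level not exceeding $\ell^*$ acquires this level.

{\it Step 4} (an approximate profile). Let $\varphi:V\to[n]$ be the copy bought. Order the edges of $H$ so that $\varphi(e_k)=f_{t_k}$ with $0=t_0<t_1<\dots<t_m$. For $A\subset B$ let $\ell_t(B,A)$ be the least level of $\varphi|_B$ over $A$ at the end of step $t$. It is nonincreasing in $t$, and at most $\ell^*$ by (a). So it never exceeds the level of an offer already made, even if that level is above $\ell^*$. Rules (b), (d) and (c) give
$$\big|\ell_t(B,\varnothing)-\ell_t(A,\varnothing)-\ell_t(B,A)\big|\le2\lambda,\qquad \ell_t(B\cup A',A')\le\ell_t(B,A)+\lambda\quad(A\subset A').$$
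Put $h_k(B)=\ell_{t_k}(B,\varnothing)$, $p_k=\pi_{t_k}$ and $L=\log n$. Then $h_k(B|A)=\ell_{t_k}(A\cup B,A)+O(\lambda)$, so the polymatroid axioms and (P2) hold with errors $O(\lambda)$. The same is true of (P1) by (a), of (P3) by (f), since every edge bought has $\pi_t\ge\gamma$, and of (P5) by (g). Finally, (e) gives
$$h_k(e_k|A)\le\big(h_{k-1}(e_k|A)-p_k\big)_++O(\lambda).$$
Thus either $h_k(e_k|A)\le O(\lambda)$, or the inequality in (P4) holds with error $O(\lambda)$. For $A=\varnothing$ the latter is always the case, because $p_k<h_{k-1}(e_k)+\lambda$ by $E_2$.

{\it Step 5} (removing the errors). In each alternative of (P4) and (P5) choose a branch which holds with error $O(\lambda)$. Together with the other conditions and $\gamma\ge0$, this gives one of finitely many systems of homogeneous linear inequalities in the variables $h_k(B),p_k,L,\gamma$. Every exact solution of the system is a profile. It therefore satisfies $L\ge\gamma/d$, by scaling if $\gamma>0$ and by (P1) if $\gamma=0$. By the Farkas lemma, $L-\gamma/d\ge0$ is a nonnegative combination of the inequalities of the system. Applying this combination to our approximate solution, we obtain
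$$\log n\ge\gamma/d-O(\log\log n).$$
This is false for $\gamma=\lfloor d\log n+\nu\log\log n\rfloor$ if $\nu$ is large enough. For this $\gamma$ the event in the theorem is therefore disjoint from $E_1\cap E_2\cap E_3$.
\end{proof}

\subsection{Going back in time}
In the rest of this section and in Sections~\ref{sec:one}--\ref{sec:cycle} we fix a profile with $\gamma=1$, and put
$$z:=L+1 .$$
{\it Time $k$} refers to the polymatroid $h_k$ and to the graph $G_k$ on $V$ with the edges $e_1,\dots,e_k$. We say that $A$ {\it determines} $B$ at time $k$ if $h_k(B|A)=0$. This relation is transitive, and $A$ determines $B$ if and only if it determines each element of $B$. Two vertices are {\it comparable} if one of them determines the other.

By (P2), a lower bound on $h_k(B|A)$ remains valid at all earlier times. By (P2) and (P5), adjacent vertices of $G_k$ are comparable at time $k$. We will constantly use the consequence that
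\begin{equation}\label{eq:above}
\text{if $h_k(v|W)>0$, then $v$ determines all its neighbours in $W$ at time $k$.}
\end{equation}
If $e_k\subset A\cup B$, then $h(B|A)=h(e_k|A)+h(B|A\cup e_k)$ for every $h$. So (P2)--(P4) give
\begin{equation}\label{eq:back}
h_{k-1}(B|A)\ \ge\ h_k(B|A)+h_k(e_k)+1,
\end{equation}
provided that $e_k\subset A\cup B$, and that $A=\varnothing$ or $h_k(e_k|A)>0$.

\begin{lemma}\label{lem:apex}
Let $W$ be a set of $q\ge0$ vertices.
\begin{itemize}
\item[\rm(i)] If $v$ is adjacent in $G_k$ to all of $W$ and $h_k(v|W)>0$, then $z\ge2^{q-1}\big(2+h_k(v)+h_k(v|W)\big)$.
\item[\rm(ii)] If both $v$ and $w$ satisfy these conditions, then $z\ge2^{q-1}\big(2+h_k(W\cup vw)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $q=0$ this follows from (P1) and (P2). For $q\ge1$ let $e_j=vu$ be the last of the edges joining $v$ to $W$. By induction, applied to $W-u$ at time $j-1$, we have $z\ge2^{q-1}(1+h_{j-1}(v|W))$. By (\ref{eq:back}) and (P2), $h_{j-1}(v|W)\ge h_k(v|W)+h_k(v)+1$.

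(ii) By (\ref{eq:above}), $h_k(v)+h_k(w|W)\ge h_k(W\cup vw)$, and likewise with $v$ and $w$ exchanged. It remains to average the two bounds from (i).
\end{proof}

\section{At most one missing edge}\label{sec:one}

A {\it frame} at time $k$ is a pair $(S,R)$ of disjoint sets of vertices such that $S\ne\varnothing$ and $h_k(c|R)>0$ for all $c\in S$. We write $U=S\cup R$ and $s=|U|$. By (\ref{eq:above}), each vertex of $S$ determines its neighbours in $R$. A {\it gap} is a nonadjacent pair of vertices of $U$ which is not contained in $R$; the edges inside $R$ play no role.

We call $e_k$ {\it active} if $e_k\subset U$ and $e_k\not\subset R$. A frame at time $k$ is also a frame at time $k-1$. It has the same gaps, together with $e_k$ if this edge is active.

\begin{lemma}\label{lem:one}
If a frame at time $k$ has at most $j$ gaps, where $j\in\{0,1\}$, then
$$z\ge2^{s-2-j}\big(1+h_k(S)\big).$$
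\end{lemma}
\begin{proof}
We use induction on $k$, treating $j=0$ before $j=1$ for each $k$.

Let $j=0$. Any two vertices of $S$ are comparable, so the set $S_0$ of those which determine $U$ is nonempty. If $S_0\ne S$, then some vertex of $S\setminus S_0$ determines $U\setminus S_0$, and it determines no vertex of $S_0$. Hence $(S_0,U\setminus S_0)$ is a frame without gaps, and we may assume that $S=S_0$. If $|S|=1$, apply Lemma~\ref{lem:apex}(i). Otherwise $k\ge1$. If $e_k$ is not active, pass to time $k-1$. If it is active, then $h_k(e_k)=h_k(S)$, and at time $k-1$ the frame has one gap. Every vertex of $R$ still has a neighbour in $S$, so by (\ref{eq:back})
$$1+h_{k-1}(S)=1+h_{k-1}(U)\ge2\big(1+h_k(S)\big).$$
The claim follows from the case $j=1$ at time $k-1$.

Now let there be one gap $xy$, with $x\in S$. If $y\in R$, delete $y$. If $y\in S$ and one of $x,y$ is determined by the rest of $U$, delete that vertex; the other one determines $R$, so $h_k(S)$ does not change. In both cases the claim follows from the case $j=0$ with $s-1$ vertices. In the remaining case Lemma~\ref{lem:apex}(ii) applies to $x,y$ and $W=U\setminus xy$.
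\end{proof}

When only two vertices lie outside $R$, the additive constant can be improved.

\begin{lemma}\label{lem:edge}
Let $v,w$ be adjacent in $G_k$ to each other and to all of a set $W$ of $q\ge0$ further vertices. If $h_k(vw|W)>0$, then
$$z\ge2^q\big(\tfrac32+h_k(W\cup vw)\big).$$
\end{lemma}
\begin{proof}
Put $U=W\cup vw$. By (P2) we may decrease $k$ until $e_k$ lies in $U$ and meets $vw$. Let $T=h_k(U)$, $\omega=h_k(W)$ and $Z=z/2^q$. If $v$ or $w$ is not determined by the rest of $U$, then it determines $U$, and Lemma~\ref{lem:apex}(i) gives $Z\ge2+T$. Otherwise $h_k(v|W)=h_k(w|W)=T-\omega>0$, and each of $v,w$ determines $U$.

Name the vertices so that $w$ is still adjacent to all of $W$ at time $k-1$. Put $\alpha=h_{k-1}(v|U-v)$ and $\beta=h_{k-1}(w|W)>0$. By (\ref{eq:back}) and by Lemma~\ref{lem:apex}(i) for $w$,
$$\alpha+\beta\ge2T+1-\omega,\qquad Z\ge1+\beta+\omega/2 .$$
We also have $Z\ge1+\alpha+\omega/2$. This is clear if $\alpha=0$. If $\alpha>0$, then at time $k-1$ the vertex $v$ determines its $q$ neighbours in $U$, and these determine $W$. So $h_{k-1}(v)\ge\alpha+\omega$, and Lemma~\ref{lem:apex}(i) gives the inequality. Adding the two bounds on $Z$ yields $2Z\ge2T+3$.
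\end{proof}

\section{Two missing edges}\label{sec:two}

Paying a factor $2$ for each of two gaps would lead to the bound $2^{s-4}(1+T)$, where $T=h_k(S)$. The application to cliques requires this to be improved by a factor of at least $11/8$.

\begin{proposition}\label{prop:two}
Let $(S,R)$ be a frame at time $k$. Let $P_1,P_2\subset U$ be disjoint nonadjacent pairs such that every gap is one of them. Call their four vertices special, and for a special $c$ let $c'$ be the other vertex of its pair. Suppose that $h_k(S)\ge T\ge0$, and that
\begin{equation}\label{eq:star}
h_k(S|R)\ge T/2,\qquad\text{or}\qquad h_k(c)\ge T\ \text{ for every special $c\in S$ with $c'\in R$.}
\end{equation}
Then $z\ge\frac75\,2^{s-4}(1+T)$.
\end{proposition}

\begin{proof}
We use induction on $k$. A vertex of $S$ has at least $s-2\ge2$ neighbours, so $k\ge1$. If $e_k$ is not active, the assumptions hold at time $k-1$. So let $e_k=ab$ be active, where $a\in S$ and $a$ determines $b$ at time $k$. Put
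$$h=h_k,\qquad g=h_{k-1},\qquad \Gamma=g(U),\qquad Z=z/2^{s-4}.$$
By (\ref{eq:back}), $\Gamma\ge T+h(a)+1$. The vertices of $U$ which are not special are called {\it ordinary}. A vertex of $U$ is {\it top} if it determines $U$ at time $k$; such a vertex belongs to $S$.

{\it Step 1} (each pair determines $U$). In this step we work at time $k$. Suppose that $R\cup P_1$ does not determine $U$. Let $R'$ be the set of vertices of $U$ which it determines, and let $S'=U\setminus R'$. Then $(S',R')$ is a frame with at most one gap. A vertex $c\in S'$ determines all of $R'$, except possibly $c'$ when $c\in P_2$. If $c'\in S\cap R'$, then $c'\notin R\cup P_1$, so $c$ determines $R\cup P_1$ and hence also $c'$. Thus $h(S')=h(S)$, and Lemma~\ref{lem:one} gives $Z\ge2(1+T)$.

We may therefore assume that $R\cup P_i$ determines $U$ for $i=1,2$. Then $P_i$ contains a vertex $c\in S$, which determines $R-c'$. So {\it each pair by itself determines $U$}. This has two consequences.

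First, {\it there is a special top vertex $x$}. Indeed, a special vertex of $S$ with the largest value of $h$ determines both vertices of the other pair.

Second, for a special $c\in S$ with $c'\in R$ we have $h(c|R)=h(S|R)$. By (\ref{eq:star}),
\begin{equation}\label{eq:half}
h(c)\ge T/2\quad\text{for every special $c\in S$ with $c'\in R$.}
\end{equation}

{\it Step 2} ($|S|=2$). Let $S=\{a,c\}$. Both vertices are special, $a',c'\in R$, and at time $k$ each has $s-3$ neighbours in $R$. If $h(S|R)\ge T/2$, then Lemma~\ref{lem:apex}(i) for $x$ gives $Z\ge2+3T/2$.

Otherwise $h(a),h(c)\ge T$ by (\ref{eq:star}). Put $\alpha=g(a|U-a)$ and $\beta=g(c|R)>0$, so that $\alpha+\beta\ge T+1$ by (\ref{eq:back}). At time $k-1$ the vertex $c$ has $s-3$ neighbours in $R$, and $a$ has $s-3$ neighbours in $U$. Lemma~\ref{lem:apex}(i) gives $Z\ge2+T+\beta$, and also $Z\ge2+T+\alpha$ if $\alpha>0$. Hence again $Z\ge2+3T/2$.

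From now on $|S|\ge3$.

{\it Step 3} (moving $e_k$ into $R$). Suppose that $a$ is not top, and that $a$ is ordinary, or $a'$ is top, or $h(a)<T/2$. If $a$ is special, then $a'\notin R$, in view of (\ref{eq:half}). So in every case $a$ determines $R$ at time $k$. Let $R'$ be the set of vertices of $U$ which $a$ determines at this time, and let $S'=U\setminus R'$. Then $(S',R')$ is a frame with no new gaps, $x\in S'$, and $e_k$ is not active for it.

To check (\ref{eq:star}), let $c\in S'$ be special with $c'\in R'$. If $c$ is adjacent to $a$, then $c$ determines $a$, hence $c'$, and so $c$ is top. Otherwise $c=a'$. Then either $c$ is top, or $h(a)<T/2$ and $h(S'|R')=h(U)-h(a)\ge T/2$. So the induction hypothesis applies to $(S',R')$ at time $k-1$.

{\it Step 4} ($a$ is top, and $a,b$ are ordinary). By (\ref{eq:back}), $\Gamma\ge2T+1$ and $g(U|R)\ge T+1$. We work at time $k-1$. If $b\in S$ and neither of $a,b$ is determined by the rest of $U$, then Lemma~\ref{lem:apex}(ii) gives $Z\ge2(2+\Gamma)$.

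Otherwise we delete one vertex: $b$ if $b\in R$, and an endpoint of $e_k$ determined by the rest of $U$ if $b\in S$. This gives a frame $(S',R')$ with $s-1$ vertices, whose gaps are among $P_1,P_2$. Every vertex of $R$ has a neighbour in $S'$, so $g(S')=\Gamma\ge2T+1$ and $g(S'|R')\ge g(U|R)\ge T+1$. The induction hypothesis, with $2T+1$ in place of $T$, yields
$$z\ge\tfrac75\,2^{s-5}(2T+2).$$

{\it Step 5} (deleting a special endpoint). The remaining cases use the following estimates. Let $c\in\{a,b\}\cap S$ be special. Let $N_c$ be the set of its $s-3$ neighbours in $U$ at time $k-1$, and put $\alpha=g(c|U-c)$. At time $k-1$ the frame $(S-c,R)$ has at most one gap, and $S-c$ determines $R$ because $|S-c|\ge2$. Lemmas~\ref{lem:one} and \ref{lem:apex}(i) give
\begin{equation}\label{eq:del}
Z\ge1+\Gamma-\alpha,\qquad\text{and}\qquad Z\ge2+g(c)+\alpha\quad\text{if }\alpha>0 .
\end{equation}
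If $\alpha>0$, then $g(c)\ge g(N_c)+\alpha$ by (\ref{eq:above}). Adding twice the first inequality to the second, we obtain
\begin{equation}\label{eq:D}
3Z\ge3+2\Gamma+g(N_c).
\end{equation}
For $\alpha=0$ this follows from the first inequality alone.

{\it Step 6} ($a$ is top, and $a$ or $b$ is special). Here $\Gamma\ge g(ab)\ge2T+1$. There are three possibilities.

Suppose that $b$ is special and lies in $R$. At time $k-1$ the frame $(S,R-b)$ has at most one gap, and $b$ has a neighbour in $S$ since $|S|\ge3$. So $g(S)\ge g(ab)$, and Lemma~\ref{lem:one} gives $Z\ge2+2T$.

Suppose that exactly one endpoint $c$ is special, and that $c\in S$. Then $N_c$ contains the other pair, so $g(N_c)\ge T$ by Step 1. Now (\ref{eq:D}) gives $3Z\ge5+5T$.

Finally, suppose that both endpoints are special and lie in $S$. Put $W=U\setminus ab=N_a\cup N_b$ and $\omega=g(W)$. Adding (\ref{eq:D}) for $a$ and for $b$ gives
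$$6Z\ge6+4\Gamma+\omega .$$
Moreover $Z\ge1+\Gamma-\omega$. This is clear if $\Gamma=\omega$. Otherwise one of $g(a|W),g(b|W)$ is at least $(\Gamma-\omega)/2>0$, and Lemma~\ref{lem:apex}(i) applies to that vertex and its $s-3$ neighbours. Hence $7Z\ge7+5\Gamma\ge12+10T$, which suffices since $10/7>7/5$.

{\it Step 7} ($a$ is special, neither $a$ nor $a'$ is top, and $h(a)\ge T/2$). This is the only case left. At time $k$ the vertices $a,a'$ are incomparable, since together they determine $U$. A vertex of $S\setminus aa'$ is comparable with both of them. So it either determines both, and is top, or is determined by both. Consequently every vertex of $U\setminus aa'$ which is not top is determined by $a$, and also by $R\cup a'$. This applies to $b$.

The set $R\cup a'$ does not determine $U$: either $a'\in R$, or $a'$ determines $R$ and is not top. Thus $h(U|A)>0$ for $A:=R\cup\{a',b\}$.

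Suppose that there is an ordinary top vertex $w$. Then $g(w|A)>0$, so $w$ determines $A$ at time $k-1$. By (\ref{eq:back}),
$$\Gamma\ge g(A\cup a)\ge h(U)+h(a)+1\ge3T/2+1 .$$
Apply (\ref{eq:del}) with $c=a$. If $\alpha=0$, then $Z\ge1+\Gamma$. If $\alpha>0$, then at time $k-1$ the vertex $a$ determines $w$, hence $A$, and $Z\ge2+g(A\cup a)$. In both cases $Z\ge2+3T/2$.

Suppose that no ordinary vertex is top. The special top vertex $x$ is different from $a,a',b$. At time $k$ it is adjacent to $a$ and to the $s-4$ ordinary vertices, all of which are determined by $a$. Lemma~\ref{lem:apex}(i) gives
$$Z\ge2+2T-h(a).$$
Since $x\in N_a$, inequality (\ref{eq:D}) gives $3Z\ge5+3T+2h(a)$. Hence $5Z\ge9+7T$.
\end{proof}

\section{Cliques}\label{sec:clique}

\begin{theorem}\label{thm:clique}
For every $r\ge3$, the bounds {\rm(\ref{main})} hold for $H=K_r$ with $d=1/(11\cdot2^{r-5}-1)$.
\end{theorem}
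\begin{proof}
The upper bound is proved in Section~\ref{sec:simple}. By Theorem~\ref{thm:reduction}, it remains to show that every profile of $K_r$ with $\gamma=1$ has
$$Z:=z/2^{r-3}\ge11/4 .$$
Let $e_m=uv$, $Q=V\setminus uv$, $h=h_{m-1}$ and $g=h_{m-2}$. By (\ref{eq:back}), $h(V)\ge1$.

{\it Step 1} (the last edge). If both $h(u|Q)$ and $h(v|Q)$ are positive, Lemma~\ref{lem:apex}(ii) gives $Z\ge3$. If exactly one of them is positive, the corresponding vertex determines $V$, and Lemma~\ref{lem:apex}(i) gives $Z\ge3$. So we may assume that $Q$ determines $V$ at time $m-1$. Since $Q$ is a clique, some vertex $w_0\in Q$ determines $V$ at this time.

{\it Step 2} (the last but one edge). Suppose that $e_{m-1}$ does not determine $V$ at time $m-1$. Let $R$ be the set of vertices which it determines, and let $S=V\setminus R$. At time $m-2$ the pair $(S,R)$ is a frame whose only possible gap is $uv$, and $w_0\in S$ is adjacent to all of $R$. By (\ref{eq:back}), $g(S)=g(V)\ge2$, so Lemma~\ref{lem:one} gives $Z\ge3$.

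We may therefore assume that $h(e_{m-1})=h(V)$. Then $g(V)\ge3$ by (\ref{eq:back}).

{\it Step 3} (the two edges are disjoint). Let $R$ be the set of vertices $w$ with $g(w)=0$. Proposition~\ref{prop:two} applies at time $m-2$ to the frame $(V\setminus R,R)$, with the pairs $e_{m-1},e_m$ and $T=3$. It gives $Z\ge14/5$.

{\it Step 4} (the two edges meet). Let $e_{m-1}=uw$ and $W=V\setminus\{u,v,w\}$. In $G_{m-2}$ the set $V-u$ is a clique, and $u$ is adjacent to all of $W$. Put
$$\alpha=g(u|W),\qquad\omega=g(W),\qquad\tau=g(V-u),$$
so that $\alpha+\tau\ge3$. If $\tau\ge2$, apply Lemma~\ref{lem:one} to $V-u$, taking for $R$ its vertices with $g=0$; this gives $Z\ge1+\tau\ge3$. If $\tau<2$, then $\alpha>0$, and by Lemma~\ref{lem:apex}(i)
$$Z\ge1+\alpha+\omega/2 .$$
For $\tau=\omega$ this is at least $4-\tau/2>3$. For $\tau>\omega$ Lemma~\ref{lem:edge} gives $Z\ge3/2+\tau$, and hence
\[2Z\ge5/2+\alpha+\tau\ge11/2.\qedhere\]
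\end{proof}

\begin{remark}
Only the last case of the proof is tight, with $\omega=0$, $\alpha=7/4$ and $\tau=5/4$. These are the exponents of the set sizes in the strategy of Section~\ref{sec:simple}, which first fixes the $r-3$ vertices of $W$.
\end{remark}

\section{Cycles}\label{sec:cycle}

Put $M=L-1$. If $v,w$ are adjacent in $G_k$ and $h_k(v)>h_k(w)$, then $h_k(v|w)=h_k(v)-h_k(w)$, and Lemma~\ref{lem:apex}(i) gives
\begin{equation}\label{eq:slope}
2h_k(v)-h_k(w)\le M .
\end{equation}
In particular, if $h_k$ is not constant on the vertices of a path in $G_k$, then its maximum over these vertices is at most $M$.

\begin{lemma}\label{lem:path}
If $v$ lies on a path with $q\ge0$ edges in $G_k$, then $h_k(v)\le M+2^{-q}$.
\end{lemma}
\begin{proof}
For $q=0$ use (P1) and (P2). For $q\ge1$ we may assume by (P2) that $e_k$ belongs to the path, and by (\ref{eq:slope}) that $h_k$ has a constant value $T$ on its vertices. Removing $e_k$ leaves two paths, with $i$ and $q-1-i$ edges. By (\ref{eq:back}) and induction,
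\[2T+1\le h_{k-1}(e_k)\le2M+2^{-i}+2^{-(q-1-i)}\le2M+1+2^{1-q}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:cycle}
For every $r\ge4$, the bounds {\rm(\ref{main})} hold for $H=C_r$ with $d=(2-\varepsilon_r)/(3-\varepsilon_r)$.
\end{theorem}
\begin{proof}
The upper bound is proved in Section~\ref{sec:simple}. Put $q=r-1$ and $\varepsilon=\varepsilon_r\le3/4$. By Theorem~\ref{thm:reduction} we must show that $(2-\varepsilon)M\ge1$. The graph $G_{m-1}$ is a path $v_0v_1\cdots v_q$, and $h=h_{m-1}$ satisfies $h(v_0v_q)\ge1$ by (\ref{eq:back}).

If $h$ is constant on the vertices, they all determine each other. Then Lemma~\ref{lem:path} gives $M\ge7/8>1/(2-\varepsilon)$.

Otherwise the numbers $D_i=M-h(v_i)$ are nonnegative, and by (\ref{eq:slope}) each is at most twice any of its neighbours. Put
$$\sigma=D_0+D_q,\qquad \Phi=D_0+\sum_{i<q}(D_{i+1}-D_i)_+=D_q+\sum_{i<q}(D_i-D_{i+1})_+ .$$
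Let the sequence $(D_i)$ have $j$ ascents and $j'$ descents, so $j+j'\le q$. In the first expression for $\Phi$, each nonzero term of the sum is at most $D_i$, which in turn is at most the total accumulated before this term. Hence $\Phi\le2^jD_0$. Symmetrically $\Phi\le2^{j'}D_q$, and by convexity
$$\sigma\ge(2^{-j}+2^{-j'})\Phi\ge\varepsilon\Phi .$$
Adjacent vertices are comparable, so $h(v_{i+1}|v_i)=(D_i-D_{i+1})_+$. Therefore
$$1\le h(v_0)+h(v_q)=2M-\sigma,\qquad 1\le h(v_0)+\sum_{i<q}h(v_{i+1}|v_i)=M-\sigma+\Phi .$$
Averaging with the weights $1-\varepsilon$ and $\varepsilon$ gives $1\le(2-\varepsilon)M-\sigma+\varepsilon\Phi\le(2-\varepsilon)M$.
\end{proof}

\section{Simple strategies}\label{sec:simple}

We now prove the upper bounds in (\ref{main}). For cliques this is the bound of \cite{FP}, with the $o(1)$ removed. For $C_4$ the strategy is that of \cite{Anastos}, and for longer cycles we grow two trees in layers, as in the strategy of \cite{FP} for joining two given vertices. Put $\delta=n^{-d}$, with $d$ as in (\ref{expK}) or (\ref{expC}).

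\subsection{Stages}
In the randomly ordered model the purchaser can attach the order statistics of $N$ uniform variables to the successive edges. The edges then have independent uniform arrival times in $[0,1]$, independent of the costs. Split $[n]$ into $r$ nearly equal parts, one for each vertex of $H$. The first $m-1$ edges of $H$ receive consecutive time intervals of length $\eta=1/(4rm)$, called {\it stages}. In each stage only edges between the two corresponding parts are considered, so different stages use independent data.

In a stage we are given sets $Y',Y$ in the two parts, which are determined by the earlier stages and satisfy $\delta|Y'|\le|Y|$. To {\it attach $Y$ to $Y'$}, we buy every edge between them which arrives during the stage and costs at most
$$\theta=\big(\delta/(|Y'||Y|)\big)^{1/2}.$$
The expected cost is at most $\delta$. Since $\theta|Y'|\le1$, the vertices of $Y$ independently acquire a neighbour in $Y'$ with probability at least $\eta\theta|Y'|/2$. We keep $\lceil\eta\mu/4\rceil$ such vertices, where
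$$\mu=\big(\delta|Y'||Y|\big)^{1/2}.$$
By the Chernoff bound this is possible except with probability $\exp(-\Omega(\mu))$. In all the stages below $\mu=n^{\Omega(1)}$.

The stages will produce $\Theta(1/\delta)$ pairs between the two parts of the last edge of $H$, each of which completes a copy of $H$. Except with probability $\exp(-\Omega(1/\delta))$, at least half of them arrive after time $1/(4r)$. Moser's rule buys one of $j$ given edges at expected cost at most $2/(j+1)$ (see \cite{Moser} and \cite[Section~3.1]{FP}). So the last edge costs $O(\delta)$ in expectation.

We abandon this plan as soon as one of these counts falls short, or $\lfloor N/(2r)\rfloor$ edges have arrived before time $1/(4r)$. This has probability $\exp(-n^{\Omega(1)})$. By Tur\'an's theorem the uninspected edges then contain a copy of $K_r$, and we buy a copy of $H$ among them at cost at most $m$. Thus the strategy always succeeds, and its expected cost is $O(\delta)$. It remains to specify the stages.

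\subsection{Cliques}
Start with the $r$ parts as the current sets. For $i=1,\dots,r-3$, choose one vertex of the $i$-th current set and attach each of the later sets to it. After round $i$ the later sets have sizes of the order $\delta(n/\delta)^{2^{-i}}$. Since $n/\delta=\delta^{-11\cdot2^{r-5}}$, we end with a clique on $r-3$ vertices and three sets $Y_1,Y_2,Y_3$ of its common neighbours, each of size $\Theta(\delta^{-7/4})$.

Attaching $Y_2$ to $Y_1$ leaves $\Theta(\delta^{-5/4})$ vertices of $Y_2$. Attaching $Y_3$ to these leaves $\Theta(1/\delta)$ vertices of $Y_3$. Each of them is joined to a vertex of $Y_1$ by a path of two bought edges, and the pair of endpoints of this path completes a copy of $K_r$.

\subsection{Cycles}
Fix a vertex in the first part, and grow two arms from it through the other parts, with $\lfloor(r-1)/2\rfloor$ and $\lceil(r-1)/2\rceil$ layers. Each layer is obtained by attaching a new part to the preceding layer, so the $i$-th layer has size $\Theta((\delta n)^{1-2^{-i}})$. Every pair between the two last layers completes a copy of $C_r$. The number of such pairs is of the order $(\delta n)^{2-\varepsilon_r}=1/\delta$.

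This completes the proofs of Theorems~\ref{thm:clique} and \ref{thm:cycle}.

\section{Comparison}\label{sec:comp}

The table lists exponents $d$ in costs of the form $n^{-d+o(1)}$. The row of earlier lower bounds gives the best that follows from \cite{FP,Anastos} or from the cost of the cheapest copy; the entry for $K_4$ comes from its subgraph $C_4$.
\begin{center}\small
\begin{tabular}{lccccccccc}
\toprule
$H$ & $K_3$ & $K_4$ & $K_5$ & $K_6$ & $K_{10}$ & $C_4$ & $C_5$ & $C_6$ & $C_7$\\
\midrule
cheapest copy & $1$ & $2/3$ & $1/2$ & $2/5$ & $2/9$ & $1$ & $1$ & $1$ & $1$\\
earlier lower bound & $4/7$ & $5/9$ & $1/2$ & $2/5$ & $2/9$ & $5/9$ & $1$ & $1$ & $1$\\
purchase price & $4/7$ & $2/9$ & $1/10$ & $1/21$ & $1/351$ & $5/9$ & $3/5$ & $13/21$ & $7/11$\\
\bottomrule
\end{tabular}
\end{center}
Among cycles of fixed length $C_4$ is the most expensive. As the length grows, the exponent increases to $2/3$, the value found in \cite{FP} for a path between two given vertices. We have not determined whether the logarithmic factor in (\ref{main}) can be removed.

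\end{document}
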